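\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}

\title{The spectral radius of digraphs with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectral strengthening of the Caccetta-H\"aggkvist conjecture asserts that every $n$-vertex digraph with spectral radius at least $n/k$ has a directed cycle of length at most $k$. We show that this is false for every $k\ge 3$, and find the correct statement for large $k$. For all sufficiently large $g$, every $n$-vertex digraph with no directed cycle of length less than $g$ has spectral radius at most $1/(2^{g/n}-1)$. Equality holds exactly when the digraph is a ring of $g$ transitive tournaments of equal size. For all $g$, we prove the same relation between girth and spectral radius up to an additive error in the girth of order $\log g$.
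\end{abstract}

\section{Introduction}

Caccetta and H\"aggkvist~\cite{ch} proposed the following in 1978:

\begin{thm}\label{CH}
{\bf Conjecture: }For all integers $k,n\ge 1$, an $n$-vertex digraph with minimum out-degree at least $n/k$ has girth at most $k$.
\end{thm}
(All digraphs here are finite, with no loops or parallel edges. The {\em girth} is the length of a shortest directed cycle, and is infinite if there is none. Walks, paths and cycles are directed, and $\log$ means the natural logarithm.) Shen~\cite{shen} proved \ref{CH} with $k+73$ in place of the final $k$.

The {\em spectral radius} $\rho(G)$ is the largest modulus of an eigenvalue of the adjacency matrix of $G$. It is the growth rate of the number of walks, and is at least the minimum out-degree. So the following, which we know from Sullivan's problem list~\cite{sullivan} and believe to be due to Charbit, would imply \ref{CH}:

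\begin{thm}\label{specconj}
{\bf Conjecture: }For all integers $k,n\ge 1$, an $n$-vertex digraph with spectral radius at least $n/k$ has girth at most $k$.
\end{thm}

Take disjoint transitive tournaments with non-empty vertex sets $V_0,\ldots,V_{g-1}$, and add all edges from $V_{i-1}$ to $V_i$ for each $i$, reading subscripts modulo $g$. We call this a {\em $g$-ring}, and denote it by $R(g,t)$ if every $V_i$ has $t$ vertices. The edges inside the tournaments do not increase the minimum out-degree, but they multiply the spectral radius by nearly $\log_2e=1.442\ldots$ when $t$ is large. This gives:

\begin{thm}\label{false}
Conjecture \ref{specconj} is false for every $k\ge 3$.
\end{thm}

Our main result is that for large girth, rings are the extremal digraphs:

\begin{thm}\label{main}
There exists $g_0$ such that for all $g\ge g_0$ and $n\ge 1$, every $n$-vertex digraph $G$ with girth at least $g$ satisfies
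$$\rho(G)\le \frac{1}{2^{g/n}-1}.$$
Equality holds if and only if $g$ divides $n$ and $G$ is isomorphic to $R(g,n/g)$.
\end{thm}
Thus for each large $k$, conjecture \ref{specconj} becomes true if $n/k$ is replaced by $n/((k+1)\log 2)$, and no smaller multiple of $n$ will do. Some restriction on $g$ is needed, since large regular tournaments violate the bound when $g=3$. We have not computed $g_0$, and do not know whether $g_0=4$ works. Without any restriction we can prove:

\begin{thm}\label{allg}
Every $n$-vertex digraph with spectral radius $\rho>0$ has girth at most
$$\frac{n}{\rho}\log_2 e+\frac12\log_2\frac n\rho+2.$$
\end{thm}

There is a consequence for {\em Eulerian} digraphs, those in which each vertex has equal in-degree and out-degree. Huang, Ma, Shapira, Sudakov and Yuster~\cite{huang} showed that an Eulerian digraph with $n$ vertices and $m>0$ edges has girth at most $6n^2/m$. For large girth we improve the constant:

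\begin{thm}\label{euler}
If an Eulerian digraph has $n$ vertices, $m>0$ edges and girth $g\ge g_0$, then $g<(\log_2e)n^2/m$. The constant cannot be replaced by one less than $5/4$.
\end{thm}

One step of our proof has a parallel in the work of Seymour and Spirkl~\cite{ss} on bipartite digraphs. They found that an approximate bound, applied to a ball around one vertex rather than to the whole digraph, can be enough to prove an exact theorem. We prove the approximate bound \ref{allg} in section \ref{sec:all}, and in section \ref{sec:large} we apply its method to a ball of radius about $g/2$ and to the complement of that ball. Both are too small to support many cycles, so almost all long walks alternate between them, and such walks can be counted precisely.

Rings are not new. For instance, $4$-rings are tight for the conjecture of Chudnovsky, Seymour and Sullivan~\cite{css} on feedback arc sets. The closest earlier result that we know is Hompe's disproof of another strengthening of \ref{CH}, due to Seymour, which involves the sum of the reciprocals of the out-degrees (see~\cite{notes}). As we recall it, his example is of a similar kind and involves the same constant $\log_2e$.

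\section{Preliminaries}

We begin with the examples.

\medskip\noindent{\bf Proof of \ref{false}.\ \ }
Every cycle of $R(g,t)$ meets all the sets $V_i$, so its girth is $g$. Let $\theta=2^{-1/t}$, and give the $a$th vertex of each tournament the value $\theta^a$. The values of its out-neighbours sum to
$$\sum_{a<b\le t}\theta^b+\sum_{1\le b\le t}\theta^b=\frac{\theta^{a+1}+\theta-2\theta^{t+1}}{1-\theta}=\frac{\theta}{1-\theta}\,\theta^a.$$
So we have a positive eigenvector, and $\rho(R(g,t))=1/(2^{1/t}-1)$. Since $1.15^5>2$, the digraph $R(k+1,5)$ has spectral radius more than $20/3$, which is at least $5(k+1)/k$ when $k\ge 3$. This proves \ref{false}.~\bbox

\noindent{\bf Proof of \ref{euler}, assuming \ref{main}.\ \ }
An Eulerian digraph is the disjoint union of its strong components. Choose one with $n'$ vertices and $m'$ edges, where $m'/n'\ge m/n$. Let $\rho$ be its spectral radius, $\phi$ a positive eigenvector, and $d_u$ the out-degree of $u$. The inequality of arithmetic and geometric means gives $(\rho\phi_u)^{d_u}\ge d_u^{d_u}\prod\phi_v$, where the product is over the out-neighbours $v$ of $u$. When we multiply over all $u$, the entries of $\phi$ cancel, and so $\rho^{m'}\ge\prod d_u^{d_u}\ge (m'/n')^{m'}$. Hence $m/n\le\rho<n/(g\log 2)$, by \ref{main}.

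For the second statement, start from $R(g,2h)$. Keep the edge from the $a$th to the $b$th vertex of the same tournament if $b-a\le h$, and keep the edge from the $a$th vertex of one tournament to the $b$th vertex of the next if $b-a<h$. The $a$th vertex now has in-degree and out-degree $2h+\min(a-1,2h-a)$. The girth is still $g$, and $gm/n^2\to 5/4$ as $h\to\infty$. This proves \ref{euler}.~\bbox

It is convenient to prove \ref{main} in a weighted form. A {\em weighting} $y$ of a digraph $G$ with vertex set $V$ gives each vertex $v$ a number $y_v>0$. For $X\subseteq V$, let $y(X)=\sum_{v\in X}y_v$ and $y^X=\prod_{v\in X}y_v$. The {\em weight} of a walk is the product of $y_v$ over its vertices, counted with multiplicity. Let $\rho(G,y)$ be the spectral radius of the matrix whose $(u,v)$ entry is $y_v$ if $uv$ is an edge, and $0$ otherwise. If $\rho(G,y)\ge1$, then the total weight of all walks is infinite.

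Define
$$\mu(X)=\sum_{v\in X}\log(1+y_v),\qquad p_v=\frac{y_v}{1+y_v}.$$
We call $\mu(V)$ the {\em mass} of $y$. Note that $p_v\le\mu(\{v\})\le y_v$. Also $\sum_{S\subseteq X}y^S=e^{\mu(X)}$, and $y^Se^{-\mu(X)}$ is the probability of obtaining $S$ when each $v\in X$ is selected independently with probability $p_v$. We often use the identity
\begin{equation}\label{id}
e^m-1=\tfrac14e^{2m}\left(1-(1-2e^{-m})^2\right).\tag{$*$}
\end{equation}

We will prove:

\begin{thm}\label{weighted}
Let $g$ be sufficiently large, let $G$ have girth at least $g$, and let $y$ be a weighting with $\rho(G,y)\ge 1$. Then $\mu(V)\ge g\log 2$. If equality holds, then $G$ is a $g$-ring and $\mu(V_i)=\log 2$ for each of its tournaments $V_i$.
\end{thm}
If $\rho(G)>0$, we may take $y_v=1/\rho(G)$ for all $v$. This gives \ref{main}, since we have already computed $\rho(R(g,t))$.

We write $d(u,v)$ for the distance from $u$ to $v$, and $N_i(u)$ for the set of $v$ with $d(u,v)=i$. Along an edge, the distance from $u$ increases by at most one. Two vertices are {\em adjacent} if there is an edge between them in either direction.

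\section{Previous results}

We need two classical facts about matrices.

\begin{thm}[Perron-Frobenius, see \cite{hj}]\label{PF}
The spectral radius of a non-negative matrix is an eigenvalue with a non-negative eigenvector. If the matrix is irreducible, this eigenvalue is simple and the eigenvector is positive. Every positive eigenvector belongs to this eigenvalue.
\end{thm}

\begin{thm}[\cite{kingman}]\label{kingman}
If each entry of a matrix is identically zero or is a positive log-convex function of a real parameter, then its spectral radius is identically zero or is a log-convex function of that parameter.
\end{thm}

Say $(G,y)$ is {\em optimal} if $G$ is strongly connected, $\rho(G,y)=1$, and no weighting $y'$ with $\rho(G,y')\ge 1$ has smaller mass. We use \ref{kingman} through the following consequence.

\begin{thm}\label{perturb}
Let $(G,y)$ be optimal, and let $\xi_v$ $(v\in V)$ be reals with $\sum_vp_v\xi_v\ge0$. If $y'_v=y_ve^{\xi_v}$ for all $v$, then $\rho(G,y')\ge1$.
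\end{thm}
\Proof
Let $f(\xi)=\log\rho(G,y')$. Then $f$ is differentiable by \ref{PF}, and convex by \ref{kingman}. Its partial derivatives sum to one, because $\rho$ is homogeneous of degree one in the weights. The mass of $y'$ has gradient $(p_v)$ at $\xi=0$, and is minimized there subject to $f=0$. By the Lagrange multiplier rule, $f$ has gradient $(p_v/p(V))$ at $0$. Convexity gives $f(\xi)\ge\sum_v p_v\xi_v/p(V)\ge 0$. This proves \ref{perturb}.~\bbox

\section{A result for all $g$}\label{sec:all}

A walk $W$ is {\em closing} if the subdigraph induced on $V(W)$ has a cycle, and no shorter initial subwalk has this property. Let $w$ be the last vertex of a closing walk $W$. Then $w$ does not occur earlier in $W$, and $W\setminus w$ is a path whose vertex set induces an acyclic digraph. Consequently:
\begin{itemize}
\item every edge between vertices of $W\setminus w$ is directed forwards along $W$, and so $W$ is determined by $V(W)$ and $w$; and
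\item some cycle through $w$ has all its vertices in $V(W)$, and so if $G$ has girth at least $g$, then $V(W)$ meets each of $N_1(w),\ldots,N_{g-1}(w)$.
\end{itemize}

\begin{thm}\label{stop}
Let $\rho(G,y)\ge1$. Then there is a vertex $x$ with the following property. For $w\neq x$, let $\mathcal T_w$ consist of the sets $V(W)\setminus\{x,w\}$, where $W$ is a closing walk from $x$ to $w$. Then
$$\sum_{w\ne x} y_w\sum_{T\in\mathcal T_w}y^T\ge1.$$
\end{thm}
\Proof
By \ref{PF}, there is a non-zero vector $\phi\ge0$ such that $\phi_u\le\sum y_v\phi_v$ for all $u$, where the sum is over the out-neighbours $v$ of $u$. Choose $x$ with $\phi_x$ maximum. Starting with the one-vertex walk $x$, apply this inequality repeatedly at the last vertex of each walk that is not yet closing. The process stops, since every walk with more than $|V|$ vertices has a closing initial subwalk. It yields
$$\phi_x\le\sum_{w\neq x}y_w\phi_w\sum_{T\in\mathcal T_w}y^T.$$
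Since $\phi_w\le \phi_x$, this proves \ref{stop}.~\bbox

\noindent{\bf Proof of \ref{allg}.\ \ }
Let $g$ be the girth, let $y_v=1/\rho$ for all $v$, and write $\mu=\mu(V)$. Take $x$ as in \ref{stop}. For each $w$, at least $g-2$ of the sets $N_1(w),\ldots,N_{g-1}(w)$ do not contain $x$, and every member of $\mathcal T_w$ meets all of these. By \eqref{id}, a set of mass $m$ has non-empty subsets of total weight at most $e^{2m}/4$. Hence
$$(1+y_w)\sum_{T\in\mathcal T_w}y^T\le 4^{2-g}e^{2\mu}.$$
Multiply by $p_w$ and sum over $w$. By \ref{stop}, we obtain $4^{g-2}\le\mu e^{2\mu}$. Since $\mu\le n/\rho$, this proves \ref{allg}.~\bbox

\section{Frames}

From now on $g$ is sufficiently large, and $G$ is strongly connected with girth at least $g$. The letters $c,C$ denote positive absolute constants, which may change from one occurrence to the next.

Let $r\in V$, and let $V_0$ consist of $r$ and some of the vertices adjacent to $r$. The {\em height} of a vertex $v$ is $\min(d(r,v),g-1)$; so it increases by at most one along an edge. For $1\le i\le g-1$, let $V_i$ be the set of vertices of height $i$ that are not in $V_0$. We call the partition $(V_0,\ldots,V_{g-1})$ a {\em frame} with {\em root} $r$, and read its subscripts modulo $g$. Every vertex in $V_0$ has height $0$, $1$ or $g-1$. Thus for $2\le i\le g-2$, the class $V_i$ contains all vertices of height $i$.

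A {\em gap} is a pair $\{u,v\}$ of distinct vertices such that either
\begin{itemize}
\item $u\in V_{i-1}$ and $v\in V_i$ for some $i$ with $2\le i\le g-1$, and $uv$ is not an edge; or
\item $u,v$ belong to the same class and are not adjacent.
\end{itemize}
Given a weighting $y$, let $f_i$ be the sum of $y_uy_v$ over the gaps between $V_{i-1}$ and $V_i$ (so $f_0=f_1=0$), and let $t_i$ be the same sum over the gaps inside $V_i$. Let
$$s_i=(1-2e^{-\mu(V_i)})^2,\qquad d_i=\min(1,s_i+f_i+t_i).$$
The {\em defect} of the frame is $\sum_id_i$. Note that $s_i\le d_i$. If $s_i\le1/9$, then
$$1/2\le e^{\mu(V_i)}-1\le2,\qquad 2/5\le y(V_i)\le 2,\qquad p(V_i)\ge 1/3.$$

For $1\le i\le g-1$, a set $S\subseteq V$ {\em fails at $i$} if it has exactly one vertex in each of $V_{i-2},V_{i-1},V_{i+1},V_{i+2}$, and either
\begin{itemize}
\item $|S\cap V_i|=1$, and $S\cap(V_{i-1}\cup V_i)$ is a gap; or
\item $S\cap V_i$ is a gap, and is the only gap included in $S\cap(V_{i-1}\cup V_i\cup V_{i+1})$.
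\end{itemize}

\begin{thm}\label{count}
Let $y$ be a weighting, let $(V_0,\ldots,V_{g-1})$ be a frame with defect $\delta$, and let $I\subseteq\{0,\ldots,g-1\}$. Let $\mathcal S$ be a family of subsets of $V$, each of which meets $V_i$ for all $i\notin I$. Suppose that no member of $\mathcal S$ fails at any $i$ for which $i-2,\ldots,i+2\notin I$. Then
$$\sum_{S\in\mathcal S}y^S\le\exp\bigl(2(\mu(V)-g\log2)-c\delta+Ct_0+C|I|\bigr).$$
\end{thm}
\Proof
We may assume that $\mathcal S\neq\emptyset$. Choose a random set $R\subseteq V$ with probability proportional to $y^R$, among the sets that meet $V_i$ for all $i\notin I$. The sets $R\cap V_i$ are independent, and \eqref{id} gives
$$\sum_{S\in\mathcal S}y^S\le 4^{|I|-g}e^{2\mu(V)}\exp\Bigl(-\sum_{i\notin I}s_i\Bigr)\,\mathbb P(R\in\mathcal S).$$

Say an index $i$ is {\em normal} if $i\notin I$ and $s_i\le1/9$. Let $J$ be the set of $i\in\{1,\ldots,g-1\}$ such that $i-2,\ldots,i+2$ are all normal. For $i\in J$, let $\pi_i$ be the probability that $R$ fails at $i$. This event depends on only five consecutive classes. So $J$ can be partitioned into nine sets, within each of which the events are independent. It follows that
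$$\mathbb P(R\in\mathcal S)\le\exp\Bigl(-\frac19\sum_{i\in J}\pi_i\Bigr).$$

If $i$ is normal and $\emptyset\ne T\subseteq V_i$, then $R\cap V_i=T$ with probability between $y^T/2$ and $2y^T$. So for $i\in J$, the first way of failing shows that $\pi_i\ge cf_i$. The second shows that $\pi_i\ge ct_i-C(f_i+f_{i+1})$, where the subtracted term accounts for the choices that contain a further gap. Thus if $1\le i\le g-1$ and $i-3,\ldots,i+3$ are all normal, then
$$f_i+t_i\le C(\pi_i+\pi_{i+1}),$$
where we put $\pi_g=0$. The number of other $i\in\{1,\ldots,g-1\}$ is at most $7(|I|+9\sum_{i\notin I}s_i)$, and each has $d_i\le1$. Hence
$$\delta\le t_0+C\Bigl(|I|+\sum_{i\notin I}s_i+\sum_{i\in J}\pi_i\Bigr).$$
Together with the first two displayed inequalities, this proves \ref{count}.~\bbox

\begin{thm}\label{start}
If $\rho(G,y)\ge1$ and $\mu(V)\le g\log2$, then some frame has defect at most $C\log g$.
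\end{thm}
\Proof
Take $x$ as in \ref{stop}. Since $p(V)\le g$, there exists $w\ne x$ with
$$(1+y_w)\sum_{T\in\mathcal T_w}y^T\ge 1/g.$$
Take the frame with root $w$ and $V_0=\{w\}$; thus $t_0=0$. Let $x\in V_h$, and let $I=\{0,h\}$. Let $\mathcal S$ consist of the sets $T$ and $T\cup\{w\}$ for $T\in\mathcal T_w$. Each of these meets $V_i$ for all $i\notin I$. By \ref{count}, it suffices to show that if $W$ is a closing walk from $x$ to $w$, then $V(W)$ does not fail at any $i$ with $3\le i\le g-3$.

Suppose it does, and let $a,b$ be its vertices in $V_{i-1},V_{i+1}$ respectively. The cycle through $w$ in $V(W)$ has an edge from $V_{i-1}$ to $V_i$, so the failure is of the second kind. Thus $V(W)\cap V_i=\{u,v\}$, where $u,v$ are not adjacent, and $au,av,ub,vb$ are edges. These edges are directed forwards along $W$, so the subpath of $W$ between $u$ and $v$ contains neither $a$ nor $b$. This subpath cannot rise above height $i$ without using $b$, and if it falls below height $i$ it cannot return without using $a$. So it lies in $V_i$, and $u,v$ are adjacent, a contradiction. This proves \ref{start}.~\bbox

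\section{Very large girth}\label{sec:large}

The main step is to show that a frame with small defect can be improved, by moving its root half-way round.

\begin{thm}\label{improve}
Let $(G,y)$ be optimal, with $\mu(V)\le g\log2$, and let $(V_0,\ldots,V_{g-1})$ be a frame with defect $\delta\le g^{1/4}$. Then there exist $j$ with $0.46g\le j\le0.54g$, and $q\in V_j$, with the following property. Let $V_0'$ be the set of vertices in $V_j$ equal or adjacent to $q$. Then the frame $(V_0',\ldots,V_{g-1}')$ with root $q$ has defect at most $\delta/2$.
\end{thm}
\Proof
Until step (6), heights and gaps refer to the given frame.

\claim{1}{$\sum_i|\mu(V_i)-\log2|\le2g^{5/8}$.}
If $\mu(V_i)<\log 2$, then $\log2-\mu(V_i)\le 2e^{-\mu(V_i)}-1=\sqrt{s_i}$. By the Cauchy-Schwarz inequality, these terms sum to at most $\sqrt{g\delta}\le g^{5/8}$. Since $\mu(V)\le g\log2$, the other terms sum to no more than this. This proves (1).

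\bigskip
By averaging, choose $j$ with $0.46g\le j\le 0.54g$ such that
$$\eta:=d_{j-2}+d_{j-1}+d_j+d_{j+1}\le C\delta/g.$$
In particular $\eta<1/9$. Next choose $q\in V_j$ and $q'\in V_{j-1}$ at random, with probabilities proportional to $y$. Let $Z$ be the set of vertices that form a gap with $q$ or with $q'$. The expectation of $y(Z)$ is at most $10\eta$, so we can fix $q,q'$ with $y(Z)\le10\eta$.

We now make walks through $Z$ very light, and compensate by slightly increasing every weight. Let
$$\tau=g^{2/3},\qquad \sigma=\tau\, p(Z)/p(V),\qquad z_v=e^\sigma y_v\quad(v\in V).$$
Let $y^*_v=e^{-\tau}z_v$ for $v\in Z$, and $y^*_v=z_v$ otherwise. By \ref{perturb}, $\rho(G,y^*)\ge1$. All but $9\delta$ classes satisfy $s_i\le 1/9$, so $p(V)\ge cg$, and hence
$$\sigma g\le C\delta g^{-1/3}\le 1.$$
Let $\nu$ be defined from $z$ as $\mu$ is from $y$. Then $\mu(X)\le\nu(X)\le e^\sigma\mu(X)$ for all $X$, and so $\nu(V)\le\mu(V)+2\sigma g$.

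Let $A$ be the set of vertices of height at least $j$, and let $B=V\setminus A$. Every edge from $B$ to $A$ goes from $V_{j-1}$ to $V_j$.

A walk is {\em long} if it has vertices $u,v$, with $u$ before $v$, such that $d(u,v)\ge g-3$; and otherwise it is {\em short}. If $G$ has an edge from a later vertex of a walk to an earlier one, then the walk is long. So every short walk is a path and is determined by its vertex set.

\claim{2}{Let $X\in\{A,B\}$. The walks in $X$, including the empty walk, have total $z$-weight at most $2e^{\nu(X)}$. The long ones have total $z$-weight at most $2\delta(0.49)^ge^{\nu(X)}$.}
The set $X$ meets at most $0.54g+1$ classes, and apart from $V_0$ these are consecutive. So by (1), the number $m=\nu(X)/(g-6)$ is at most $0.56\log2$, and $e^m-1<0.48$.

Call a long walk {\em minimal} if deleting its last vertex leaves a short walk, and let $\Lambda$ be the total $z$-weight of the minimal long walks in $X$. Such a walk $W$ is a path, determined by $V(W)$ and its last vertex $w$. For some $u\in V(W)$, it meets each of $N_1(u),\ldots,N_{g-3}(u)$.

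We claim that $V(W)$ also includes a gap. Take a shortest path from $u$ to $w$ within $V(W)$. Its first $g-3$ vertices form an induced path, so no three of them are pairwise adjacent. If they include no gap, then at most two of them lie in $V_0$, and at most two lie in $V_{i-1}\cup V_i$ for each $i$ with $2\le i\le g-1$. Then $g-3\le0.54g+5$, which is impossible.

Fix $u,w$ and the gap. At least $g-6$ of the sets $N_i(u)$ above contain none of these vertices. Select each $v\in X$ independently with probability $z_v/(1+z_v)$. By the concavity of $\log(1-e^{-x})$, the selected set meets $g-6$ given disjoint subsets of $X$ with probability at most $(1-e^{-m})^{g-6}$. If $\delta<1$, the sum of $z_az_b$ over all gaps $\{a,b\}$ is at most $e^{2\sigma}\delta$. If $\delta\ge1$, we simply do not fix a gap. In either case, summing over the choices of the fixed vertices gives
$$\Lambda\le Cg^2\delta\, e^{\nu(X)}(1-e^{-m})^{g-6}=Cg^2\delta(e^m-1)^{g-6}\le\delta(0.49)^g\le 1/2.$$

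Every walk in $X$ splits into a sequence of minimal long walks followed by a short, possibly empty, walk. The short walks have total $z$-weight at most $e^{\nu(X)}$. Summing the geometric series proves (2).

\bigskip
A {\em block} is a walk consisting of a walk in $A$ that starts in $V_j$, followed by a walk in $B$ that ends in $V_{j-1}$. We call these its {\em $A$-part} and {\em $B$-part}.

\claim{3}{The blocks have total $y^*$-weight at least one.}
Cut a walk of $G$ at each edge from $B$ to $A$. Every piece is a walk in $A$ followed by a walk in $B$ (either of which may be empty), and every piece except possibly the first and last is a block. So if (3) is false, then by (2) the walks of $G$ have finite total $y^*$-weight. This contradicts $\rho(G,y^*)\ge1$, and proves (3).

\bigskip
By (2), the blocks with a long part have total $y^*$-weight at most $C\delta(0.49)^ge^{\nu(V)}\le C\delta(0.98)^g$. Call the other blocks {\em simple}. Each simple block is a path, determined by its vertex set.

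\claim{4}{The simple blocks that meet $Z$ have total $y^*$-weight at most $\eta$.}
Let $L_i$ be the set of vertices of height $i$, and let $\varepsilon_i=\max(0,\nu(L_i)-\log 2)$. By (1), $\sum_i\varepsilon_i\le Cg^{5/8}$. The $A$-part of a block has a vertex of every height from $j$ up to its greatest height. Similarly, the $B$-part has a vertex of every height from its least height up to $j-1$. So the heights that occur in a block form an interval, and there are at most $g^2$ possible intervals.

By \eqref{id}, the non-empty subsets of $L_i$ have total $z$-weight at most $e^{2\varepsilon_i}$. Those containing a given vertex $v$ have total $z$-weight at most $2z_ve^{\varepsilon_i}$. So the simple blocks through $v$ have total $z$-weight at most $z_v\exp(Cg^{5/8})$. Summing over $v\in Z$, we see that the $y^*$-weight in question is at most $C\eta\exp(Cg^{5/8}-\tau)\le\eta$. This proves (4).

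\claim{5}{The simple blocks disjoint from $Z\cup V_{j+1}$ have total $y^*$-weight at most $C\eta$.}
The $A$-part of such a block lies in $V_j$. Let $u$ be its last vertex, and let $v$ be the next vertex of the block. Suppose that the $B$-part contains some $w\in V_{j-2}$. Since $u,w\notin Z$, the pairs $wq'$, $q'u$ and $uv$ are all edges. So $d(v,w)\ge g-3$, and the $B$-part is long, a contradiction.

Thus the $B$-part lies in $V_{j-1}$. Since $uv$ is an edge, $vu$ is not, and so $\{u,v\}$ is a gap. These blocks therefore have total weight at most $e^{2\sigma}f_j\,e^{\nu(V_{j-1}\cup V_j)}\le C\eta$. This proves (5).

\claim{6}{Let $W$ be a simple block that meets $V_{j+1}$ and is disjoint from $Z$. Then $V(W)$ meets every class of the frame $(V_0',\ldots,V_{g-1}')$, and does not fail at any $i$ in this frame.}
Let $a$ be the first vertex of $W$ not in $V_j$; then $a\in V_{j+1}$. Let $b\in V_{j-1}$ be the last vertex of $W$, and let $P$ be the subpath from $a$ to $b$. Since $W$ avoids $Z$, the vertices before $a$ belong to $V_0'$, and $qa,bq$ are edges. Thus $a\in V_1'$ and $b\in V_{g-1}'$. Now measure heights from $q$. The path $P$ has vertices of all heights $1,\ldots,g-1$, and the first statement follows.

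Suppose that $V(W)$ fails at $i$. If $i\le2$ or $i\ge g-2$, then $W$ has only one vertex in $V_0'$. This is its first vertex, so $P$ avoids $V_0'$. If $3\le i\le g-3$, then no vertex of $V_0'$ has height $i-1$, $i$ or $i+1$. In both cases, for $h\in\{i-1,i,i+1\}$ with $1\le h\le g-1$, the vertices of $P$ of height $h$ are exactly the vertices of $W$ in $V_h'$.

If $i\ge2$, then $P$ can rise from below height $i$ only by leaving its unique vertex of height $i-1$. So it does this once, and never falls below height $i$ afterwards. If $i=1$, then $P$ is never below height $i$, as it avoids $q$. Similarly, if $i\le g-2$, then $P$ rises above height $i$ only once, and never returns. Hence the vertices of $W$ in $V_i'$ are consecutive in $W$, and if $i\ge2$ they immediately follow its vertex in $V_{i-1}'$. This excludes both ways of failing, and proves (6).

\bigskip
Let $\delta'$ be the defect of the new frame under the weighting $y$. Replacing $y$ by $z$ does not decrease any $f_i$ or $t_i$, and changes each $s_i$ by at most $4\sigma$. So under $z$, the defect is at least $\delta'-4\sigma g$. Since $V_0'\subseteq V_j$, the gaps inside $V_0'$ have total $z$-weight at most $C\eta$. Apply \ref{count} to the new frame, with weighting $z$ and $I=\emptyset$. It shows that the blocks in (6) have total weight at most $\exp(C\sigma g+C\eta-c\delta')$.

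We have now accounted for all blocks, and so by (3),
$$1\le\exp\bigl(C\delta g^{-1/3}-c\delta'\bigr)+C\delta/g.$$
Since $\delta/g\le g^{-3/4}$, it follows that $\delta'\le C\delta g^{-1/3}\le\delta/2$. This proves \ref{improve}.~\bbox

Finally we deduce \ref{weighted}, and with it \ref{main}.

\medskip\noindent{\bf Proof of \ref{weighted}.\ \ }
Here $G$ need not be strongly connected. We may assume that $\mu(V)\le g\log2$.

Suppose first that $(G,y)$ is optimal. Choose a frame $(V_0,\ldots,V_{g-1})$ with minimum defect $\delta$. By \ref{start}, $\delta\le g^{1/4}$, and so $\delta=0$ by \ref{improve}. Thus every class has mass $\log2$, and $\mu(V)=g\log2$.

Take $j,q$ and $(V_0',\ldots,V_{g-1}')$ as in \ref{improve}. This frame also has defect zero, so neither frame has a gap. Hence $V_0'=V_j$, $V_{j+1}\subseteq V_1'$ and $V_{j-1}\subseteq V_{g-1}'$. These inclusions are equalities, since all the classes have the same mass. It follows that all edges from $V_{i-1}'$ to $V_i'$ are present, for every $i$ modulo $g$. Any other edge between two different classes would give a cycle of length less than $g$. Each class induces a tournament with no directed triangle, and so a transitive tournament. Thus $G$ is a $g$-ring.

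In general, allow weights to be zero. By compactness, there exists $\hat y\ge 0$ with $\rho(G,\hat y)\ge1$ and with minimum mass. Let $H$ be the subdigraph induced on its support. The spectral radius is the maximum of its values on the strong components, so minimality implies that $H$ is strongly connected and $(H,\hat y)$ is optimal. By what we have just proved, $\hat y$ has mass $g\log2$. Therefore $y$ has mass $g\log 2$ too, and we could have chosen $\hat y=y$. So $(G,y)$ is optimal, and the first case applies. This proves \ref{weighted}.~\bbox

\end{document}
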